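\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sL{{\cal L}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\bf 1}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\eps{\varepsilon}
\def\diam{{\rm diam}}

\begin{document}
\allowdisplaybreaks

\title{\Large \bf Dirichlet Heat Kernel Estimates for L\'evy Processes\\ with Gaussian Components, without Scaling Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two-sided Dirichlet heat kernel estimates for L\'evy processes with a nondegenerate Gaussian part whose L\'evy density is comparable to an arbitrary nonincreasing radial function. This class contains every subordinate Brownian motion with a Gaussian component. No scaling or doubling is assumed, and no bound on the free heat kernel. In $C^{1,{\rm Dini}}$ open sets the estimates are explicit, and in bounded ones they determine the Green function up to constants. In uniform domains they take the form of a factorization in which the usual survival probabilities are replaced by measures. We also prove an upper bound valid for every L\'evy measure and every open set.
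\end{abstract}

\bigskip
\noindent {\bf AMS Mathematics Subject Classification}: 60J35, 60G51, 35K08, 47G20

\bigskip\noindent
{\bf Keywords and phrases}: L\'evy process, subordinate Brownian motion, Dirichlet heat kernel, survival probability, Carleson estimate, uniform domain, Green function

\section{Introduction}

When a Markov process is killed on leaving an open set $D$, its transition density $p_D(t,x,y)$ is the heat kernel of the generator with zero exterior condition. For Brownian motion, two-sided bounds on $p_D$ are known in $C^{1,1}$ domains \cite{DS,Z}, in Lipschitz domains \cite{V} and in inner uniform domains \cite{GS}. Up to constants in the exponent, they say that $p_D$ is the free kernel multiplied by the survival probabilities at $x$ and $y$. The same factorization holds for the fractional Laplacian \cite{CKS1,BGR}.

Less is known when a Gaussian part and jumps are both present. After treating $\Delta+\Delta^{\alpha/2}$ in \cite{CKS2}, Chen, Kim and Song \cite{CKS3} obtained estimates in $C^{1,1}$ open sets for subordinate Brownian motions with Gaussian components. Their subordinator is complete, and its L\'evy density is doubling near zero. Their lower bound requires a condition on the path distance in $D$. Their explicit upper bound rests on the hypothesis that the free kernel satisfies
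\begin{equation}\label{e:hyp}
p(t,x,y)\le C\Big(t^{-d/2}e^{-|x-y|^2/(Ct)}+t^{-d/2}\wedge \big(tj(|x-y|/C)\big)\Big),\qquad t\le T,
\end{equation}
where $j$ is the radial profile of the L\'evy density.

Bae and Kim \cite{BK} replaced these assumptions on the process by weak scaling conditions that allow jumps of order $2$. Under scaling conditions, Wang \cite{W1} treated subordinate diffusions in $C^{1,\alpha}$ open sets. The work closest to ours is Wang \cite{W2}, which gives two-sided estimates in Lipschitz open sets for isotropic processes such that $r^{-d}/j(r)$ has lower and upper scaling indices in $(0,2)$. It shows that the factorization may fail there and that a second, one-jump term is needed. These papers depend on Harnack or boundary Harnack inequalities, and through them on the regularity of $j$.

Our aim is to dispense with that regularity. Let $d\ge1$ and let $X$ be a L\'evy process in $\R^d$ with generator
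\begin{equation}\label{e:gen}
\sL f(x)=\Delta f(x)+b\cdot\nabla f(x)+\int\big(f(x+z)-f(x)-\nabla f(x)\cdot z\,\1_{\{|z|\le1\}}\big)\nu(dz).
\end{equation}
Any L\'evy process with a nondegenerate Gaussian part has this form in suitable linear coordinates. Its transition density is $p(t,x,y)=p_t(y-x)$. A hat marks quantities that belong to the dual process. For two-sided estimates we assume:
\begin{description}
\item{\bf (J)} $\nu(dz)=J(z)dz$, and for some $\Lambda\ge1$ and some nonincreasing $j:(0,\infty)\to[0,\infty)$,
$$\Lambda^{-1}j(\Lambda|z|)\le J(z)\le\Lambda j(|z|/\Lambda).$$
\end{description}
Every isotropic unimodal process, and so every subordinate Brownian motion, satisfies (J) with $\Lambda=1$. The function $j$ may have bounded support, and it may drop abruptly at infinitely many scales.

In this generality \eqref{e:hyp} is false, because it can be cheaper to cover a distance by many jumps than by one. Put $N(r):=r^dj(r)$ and, for integers $n\ge1$,
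\begin{equation}\label{e:H}
q_n(t,\ell):=e^{-1}\wedge\Big(\frac tn N\Big(\frac\ell n\Big)\Big),\qquad
H(t,\ell):=\frac1{(\sqrt t+\ell)^{d}}\Big(e^{-\ell^2/t}\vee\sup_{n\ge1}q_n(t,\ell)^n\Big),
\end{equation}
with $H(t,0):=t^{-d/2}$. The $n$-th term accounts for $n$ jumps of length $\ell/n$. For instance, a Poisson subordinator with drift has $j(r)=ce^{-r^2/4}$. Taking $n\approx\ell/\sqrt{\log\ell}$ gives $H(1,\ell)\ge e^{-c\ell\sqrt{\log\ell}}$ for large $\ell$, which is far above the right side of \eqref{e:hyp}.

Let $\delta_D(x)$ be the distance from $x$ to $D^c$. We call $D$ {\it locally uniform}, with characteristics $\kappa\in(0,1)$ and $R\in(0,\infty]$, if the following hold.
\begin{description}
\item{\bf (D1)} For $x\in D$ and finite $r\le R$, the set $D\cap B(x,r)$ contains a ball of radius $\kappa r$.
\item{\bf (D2)} Any $x,y\in D$ with $|x-y|\le R$ are joined by a curve in $D$, of length at most $|x-y|/\kappa$, on which $\delta_D(z)\ge\kappa(|z-x|\wedge|z-y|)$.
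\end{description}
Lipschitz open sets are locally uniform, and so is the von Koch snowflake. We call $D$ a {\it $C^{1,{\rm Dini}}$ open set} if there are $R_0,\Lambda_0>0$ and a concave modulus $\omega$ with $\int_0^1\omega(s)s^{-1}ds<\infty$ that have the following property. Within distance $R_0$ of any boundary point, and in suitable orthonormal coordinates, $D$ coincides with $\{y_d>\varphi(\wt y)\}$, where $|\nabla\varphi|\le\Lambda_0$ and $\nabla\varphi$ has modulus of continuity $\omega$.

Lower bounds at large distances need one of the following conditions.
\begin{description}
\item{\bf (A)} $D$ is a uniform domain, that is, $R\ge\diam(D)$.
\item{\bf (B)} Any $x,y\in D$ are joined in $D$ by a curve of length at most $\lambda_0|x-y|$, and for some $\alpha>0$ we have $j(r)=O(r^{-d-\alpha})$ as $r\to\infty$.
\item{\bf (C)} $j>0$ everywhere. In addition, $D$ is bounded, or $j(r)\le cj(2r)$ for $r\ge1$, or $X$ is a subordinate Brownian motion with a complete subordinator and $J=j(|\cdot|)$.
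\end{description}
Condition (A) places no restriction on the process. After a change of characteristics, it holds for every bounded connected locally uniform set. It also holds for the region above a Lipschitz graph. Condition (C) allows $D$ to be disconnected.

Put $\Phi_t(x):=1\wedge(\delta_D(x)/\sqrt t)$. Our main theorem is as follows.

\begin{thm}\label{t:main}
Assume {\rm (J)}. Let $D$ be a $C^{1,{\rm Dini}}$ open set and let $0<T<\infty$. There are constants $c,K\ge1$ such that the following hold for all $x,y\in D$.
\begin{description}
\item{\rm (i)} If {\rm (A)}, {\rm (B)} or {\rm (C)} holds, then
$$p_D(t,x,y)\ge c^{-1}\Phi_t(x)\Phi_t(y)H(t,K|x-y|),\qquad t\le T.$$
\item{\rm (ii)} With no further assumption,
$$p_D(t,x,y)\le c\,\Phi_t(x)\Phi_t(y)H(t,|x-y|/K),\qquad t\le T.$$
\item{\rm (iii)} Suppose that $D$ is bounded, and that $D$ is connected or $j>0$ everywhere. Then
$$c^{-1}e^{-\lambda_1t}\delta_D(x)\delta_D(y)\le p_D(t,x,y)\le c\,e^{-\lambda_1t}\delta_D(x)\delta_D(y),\qquad t\ge T,$$
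where $\lambda_1>0$ is the exponential decay rate of the killed semigroup on $L^2(D)$.
\end{description}
\end{thm}

The case $D=\R^d$ is a two-sided estimate of the free kernel. Hence $H$ can be replaced in (i) and (ii) by $p_t(K^2(y-x))$ and $p_t((y-x)/K^2)$, respectively.

In rough sets a particle near the boundary may survive either by working its way inward or by making a long jump, and the two mechanisms have to be kept apart. Let $\tau_D$ be the exit time from $D$, and let $\theta_r$ be the time of the first jump longer than $r$. Define
$$L_t(x):=\P_x(\tau_D\wedge\theta_{\sqrt t}>t),\qquad V_t(x):=\E_x[\tau_D\wedge t].$$
With $\epsilon_x$ the unit mass at $x$ and $a>0$, let
\begin{align*}
m^a_{t,x}(du)&:=L_t(x)\,\epsilon_x(du)+V_t(x)\,j\big(a(\sqrt t+|u-x|)\big)\1_D(u)\,du,\\
F_a(t,x,y)&:=\int\!\!\int H(t,a|u-v|)\,m^a_{t,x}(du)\,\wh m^a_{t,y}(dv).
\end{align*}

\begin{thm}\label{t:rough}
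Assume {\rm (J)}. Let $D$ be locally uniform and let $0<T<\infty$. There are $c,K\ge1$ such that
$$c^{-1}F_K(t,x,y)\le p_D(t,x,y)\le c\,F_{1/K}(t,x,y),\qquad t\le T,\ x,y\in D,$$
where for the lower bound we assume {\rm (A)}, {\rm (B)} or {\rm (C)}. If $R=\infty$ and $X$ is centered with finite variance, both bounds hold for all $t>0$.
\end{thm}

Under the scaling conditions of \cite{W2}, this reduces to the estimate proved there (Remark \ref{r:wang}). Without them, that estimate can fail even on the diagonal (Example \ref{x:cone}). The next result needs neither (J) nor any regularity of $D$.

\begin{thm}\label{t:upper}
Let $\nu$ in \eqref{e:gen} be any L\'evy measure, and let $\eps\in(0,1]$ and $0<T<\infty$. There is $c$ such that, for every open set $D$,
$$p_D(t,x,y)\le c\,\frac{V_t(x)}t\,\frac{\wh V_t(y)}t\;p\big((1+\eps)t,x,y\big),\qquad t\le T,\ x,y\in D.$$
If $D$ is $C^{1,{\rm Dini}}$, then $V_t$ and $\wh V_t$ are at most $c(D,T,X)\,t\,\Phi_t$.
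\end{thm}

One cannot take $\eps=0$. For Brownian motion on $(0,\infty)$ we have $p_D(1,x,y)=(1-e^{-xy})p(1,x,y)$, and we may let $x=1/y\to0$.

For complete subordinators, our results show that the other three hypotheses of \cite{CKS3} are all superfluous.

\begin{cor}\label{c:complete}
Let $X$ be a subordinate Brownian motion whose subordinator is complete, has unit drift and has a nonzero L\'evy measure. Then \eqref{e:hyp} holds in all of $\R^d$ for every $T<\infty$. For every $C^{1,{\rm Dini}}$ open set $D$ there are $c,K\ge1$ such that $c^{-1}h_K\le p_D\le c\,h_{1/K}$ on $(0,T]\times D\times D$, where
$$h_a(t,x,y):=\Phi_t(x)\Phi_t(y)\Big(t^{-d/2}e^{-a^2|x-y|^2/t}+t^{-d/2}\wedge\big(tj(a|x-y|)\big)\Big).$$
\end{cor}

Let $G_D(x,y):=\int_0^\infty p_D(t,x,y)dt$. With $\ell=|x-y|$ and $s=\delta_D(x)\delta_D(y)$, put
$$g_D(x,y):=\begin{cases}\ell^{2-d}(1\wedge (s/\ell^{2})),&d\ge3,\\ \log(1+s/\ell^{2}),&d=2,\\ \sqrt s\wedge (s/\ell),&d=1.\end{cases}$$

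\begin{cor}\label{c:green}
Under the assumptions of Theorem \ref{t:main}{\rm (iii)}, $G_D\asymp g_D$ on $D\times D$.
\end{cor}

Examples \ref{x:J} and \ref{x:strip} show that the lower bounds are false if (J) is dropped, or if the tail condition in (B) is dropped. We do not seek the best value of $K$, and we do not treat the variable coefficients allowed in \cite{W1}.

Several of our tools come from earlier work. Splitting a path at its exit from a small ball follows \cite{CKS1,CKS3}, and the use of cut-off functions in Dynkin's formula follows \cite{BKK}. The presence of $V_t$ in the jump term is implicit in \cite{W2}. Separating the long jumps and applying an exponential bound to the rest is a standard method; see \cite{BGK,KS}. For the contribution of many jumps to truncated or tempered kernels, see \cite{CKK,Sz}. Our main new step is a Carleson estimate, Proposition \ref{p:carleson}, which uses no Harnack inequality. It is a variant of the box method of Bass and Burdzy \cite{BB}, in which a path is graded by the largest depth {\it or jump length} that it has attained.

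Throughout, $f\asymp g$ means that $f/g$ is bounded above and below by positive constants. The letter $c$ denotes positive constants that may change from line to line. We write $D_r:=\{x:\delta_D(x)\ge r\}$ and $\sigma(x,r):=r^2\wedge\tau_{B(x,r)}$.

\section{Survival probability estimates}\label{s:surv}

Write $X_t=X_0+B_t+Y_t$, where $B$ is a Brownian motion with generator $\Delta$ and $Y$ is independent of $B$. Let $b_r$ be the drift in \eqref{e:gen} when the truncation is made at $|z|\le r$, and put
$$M:=\sup_{0<r\le\sqrt T}\Big(r|b_r|+\int(r^2\wedge|z|^2)\,\nu(dz)\Big).$$
This is finite when $T<\infty$. It is also finite when $T=\infty$ and $X$ is centered with finite variance.

Unless (B), (C) or the Dini condition is used, our constants depend only on $d,M,\Lambda,\kappa$, on an upper bound for $\sqrt T/R$ (read as $0$ if $R=\infty$), and on the parameters named in the statement. These data are unchanged when space is scaled by $t^{-1/2}$ and time by $t^{-1}$, with $j(r)$ replaced by $t^{1+d/2}j(r\sqrt t)$. So we may take $t=1\le T$ in proofs, and the last assertion of Theorem \ref{t:rough} needs no separate argument. By decreasing $\kappa$, we assume that (D1) holds for all finite $r\le R\vee\sqrt T$. The dual process satisfies the same hypotheses as $X$.

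We use the following standard facts. The kernel $p_D(t,\cdot,\cdot)$ is continuous on $D\times D$, obeys the Chapman--Kolmogorov equation, and satisfies $\wh p_D(t,y,x)=p_D(t,x,y)$. For a stopping time $S\le t/2$,
\begin{equation}\label{e:smp}
p_D(t,x,y)=\E_x\big[p_D(t-S,X_S,y);\,S<\tau_D\big].
\end{equation}
For any stopping time $S$ and any $f\ge0$ that vanishes when its last argument is $0$, the L\'evy system formula reads
\begin{equation}\label{e:levy}
\E_x\sum_{s\le S}f(s,X_{s-},X_s-X_{s-})=\E_x\int_0^S\!\!\int f(s,X_s,z)\,\nu(dz)\,ds.
\end{equation}

Let $r\le\sqrt T$. Apply Dynkin's formula to $f_0((\cdot-x)/r)$, where $f_0\ge0$ is smooth, $f_0(0)=0$, and $f_0=1$ off the unit ball. For bounded stopping times $S$ this gives
\begin{equation}\label{e:dynkin}
\P_x(\tau_{B(x,r)}\le S)\le cr^{-2}\,\E_xS,
\end{equation}
and the same holds for $Y$. Now let $a\in(0,1]$, $t\le T$ and $\sigma=\sigma(x,a\sqrt t)$. We combine \eqref{e:dynkin} for $S=\sigma\wedge\tau_D$ with Markov's inequality and with $V_t(x)\le\E_xS+t\P_x(\sigma<\tau_D)$. The result is
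\begin{equation}\label{e:V}
t\,\P_x(\sigma<\tau_D)+V_t(x)\le c(a)\,\E_x[\sigma\wedge\tau_D]\le c(a)V_t(x).
\end{equation}
Under (J), integrating the lower bound for $J$ over $B(0,r/\Lambda)$ yields
\begin{equation}\label{e:N}
N(r)\le c\,(r^{-2}+T^{-1}),\qquad r>0.
\end{equation}

\begin{lemma}\label{l:tube}
Let $a\in(0,1)$, $r\le\sqrt T$ and $s\in[ar^2,r^2]$. Suppose that an open set $U$ contains the $ar$-neighborhood of a curve from $u$ to $v$ of length at most $r/a$. Then $p_U(s,u,v)\ge c(a)r^{-d}$.
\end{lemma}

\pf Let $\rho=ar/4$. By \eqref{e:dynkin} for $Y$, we can fix an integer $n$, depending only on $a,d,M$, such that $r/(an)\le\rho/2$ and the event $\Omega=\{\sup_{h\le s/n}|Y_h|<\rho\}$ has probability at least $1/2$. Take points $z_0=u,\dots,z_n=v$ on the curve, at most $\rho/2$ apart. Let $p^0$ denote Brownian kernels. For $y\in B(z_i,\rho/2)$ and $y'\in B(z_{i+1},\rho/2)$, conditioning on $Y$ gives
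$$p_U(s/n,y,y')\ge\E\big[p^0_{B(z_i,3\rho)}(s/n,y,y'-Y_{s/n});\,\Omega\big]\ge c\rho^{-d}.$$
The lemma follows from the Chapman--Kolmogorov equation. \qed

We will often use the fact that, if $u,v\in D_\rho$ and $|u-v|\le R$, the curve in (D2) lies in $D_{\kappa\rho/2}$. Indeed, a point of the curve is either within $\rho/2$ of an endpoint, or at least $\rho/2$ away from both.

\begin{lemma}\label{l:power}
If $D$ is locally uniform, there are $c,\gamma>0$ such that $L_t(u)\ge c\,\Phi_t(u)^\gamma$ for $t\le T$ and $u\in D$.
\end{lemma}

\pf Take $t=1$. Fix $\rho_*$ with $4\rho_*/\kappa\le R$ and $5\rho_*/\kappa^2\le1/2$. For $\rho\le\rho_*$ and $u\in D$, (D1) provides a ball $W\subset D_{2\rho}\cap B(u,4\rho/\kappa)$ of radius $2\rho$. Lemma \ref{l:tube}, applied to segments from $u$ to points of $W$, gives
\begin{equation}\label{e:deep}
\P_u\big(\tau_{B(u,5\rho/\kappa)}>\rho^2,\ X_{\rho^2}\in D_{2\rho}\big)\ge c.
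\end{equation}
If $u\in D_\rho$, we use the curves of (D2) in place of segments and obtain
$$\P_u\big(\tau_{D\cap B(u,1/2)}>\rho^2,\ X_{\rho^2}\in D_{2\rho}\big)\ge c.$$
On this event no jump is longer than $1$. After at most $1+\log_2^+(\rho_*/\delta_D(u))$ such steps the process is in $D_{\rho_*}$. By Lemma \ref{l:tube}, it then stays in a ball of radius $\rho_*$ inside $D$ for one unit of time with probability at least $c$. \qed

\begin{prop}\label{p:carleson}
Assume {\rm (J)}, let $D$ be locally uniform and let $\eta\in(0,1]$. There are $c,a>0$ with the following property. For $t\le T$ and $x\in D$, put $\sigma=\sigma(x,\eta\sqrt t)$ and $\zeta=\tau_D\wedge\theta_{\sqrt t}$, and let $S'$ be the entrance time of $D_{a\sqrt t}$. Then
$$\P_x(\sigma<\zeta)\le c\,L_t(x)\qquad\hbox{and}\qquad L_t(x)\le c\,\P_x(S'\le\sigma,\ S'<\zeta).$$
\end{prop}

\pf Take $t=1$ and write $L=L_1(x)$. For $\rho\le1$ put $\rho'=\kappa\rho/(2\Lambda^2)$, and define
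$$S_\rho:=\inf\{s\ge0:\ X_s\in D_\rho\ \hbox{ or }\ |X_s-X_{s-}|>\rho\},\qquad S'_\rho:=\inf\{s\ge0:\ X_s\in D_{\rho'}\}.$$

\medskip\noindent{\it Step 1.} We claim that for every stopping time $Q\le\infty$,
\begin{equation}\label{e:swap}
\P_x(S_\rho\le Q,\ S_\rho<\zeta)\le c\rho^{-d}\,\P_x(S'_\rho\le Q,\ S'_\rho<\zeta).
\end{equation}
Let $Q'=Q\wedge S'_\rho\wedge\zeta$. If the event on the left occurs and the one on the right does not, then a jump with length in $(\rho,1]$ occurs in $(0,Q']$. By \eqref{e:levy} and (J), this has probability at most $cj(\rho/\Lambda)\E_xQ'$.

On the other hand, for each $y\in D$ the set $D_{\rho'}\cap B(y,\rho/\Lambda^2)$ contains a ball of radius $\rho'$, on which $J(\cdot-y)\ge\Lambda^{-1}j(\rho/\Lambda)$. So the expected number of jumps in $(0,Q']$ that have length at most $1$ and land in $D_{\rho'}$ is at least $c\rho^dj(\rho/\Lambda)\E_xQ'$. There is at most one such jump. If there is one, it occurs at $S'_\rho$, and then $S'_\rho\le Q$ and $S'_\rho<\zeta$. This proves \eqref{e:swap}.

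By the strong Markov property and Lemma \ref{l:power},
$$L\ge\P_x(\zeta>S'_\rho+1)\ge c\rho^\gamma\,\P_x(S'_\rho<\zeta).$$
Hence \eqref{e:swap} with $Q=\infty$ gives
\begin{equation}\label{e:level}
\P_x(S_\rho<\zeta)\le c\rho^{-d-\gamma}L.
\end{equation}

\medskip\noindent{\it Step 2.} For $\rho\le\rho_*$ and $u\in D$, we claim that
\begin{equation}\label{e:tail}
\P_u\big(s+|X_s-u|>\sqrt\rho\ \hbox{ for some }s<S_\rho\wedge\zeta\big)\le c_1e^{-c_2/\sqrt\rho}.
\end{equation}
Let $Q_1=\rho^2\wedge\tau_{B(X_0,5\rho/\kappa)}$, and let $Q_n$ be its $n$-th iterate. By \eqref{e:deep}, $\P_u(Q_1<S_\rho\wedge\zeta)\le1-c$. Therefore $\P_u(Q_n<S_\rho\wedge\zeta)\le(1-c)^n$. Before $S_\rho$ all jumps have length at most $\rho$. So $s+|X_s-u|\le7n\rho/\kappa$ whenever $s\le Q_n$ and $s<S_\rho$. Taking $n=\lfloor\kappa/(7\sqrt\rho)\rfloor$ proves \eqref{e:tail}.

\medskip\noindent{\it Step 3.} Let $\rho_k=2^{-k}$ and write $S^k=S_{\rho_k}$. These times decrease with $k$ and vanish for large $k$. Let $\Omega_k$ be the event that
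$$(s-S^{k+1})+|X_s-X_{S^{k+1}}|>\sqrt{\rho_k}\qquad\hbox{for some }s\in[S^{k+1},S^k\wedge\zeta).$$
By \eqref{e:level}, \eqref{e:tail} and the strong Markov property at $S^{k+1}$,
$$\P_x(\Omega_k)\le c\rho_k^{-d-\gamma}e^{-c_2/\sqrt{\rho_k}}L\qquad\hbox{when }\rho_k\le\rho_*.$$
Fix $k_0$, independent of $x$, so large that
$$\sum_{k\ge k_0}\P_x(\Omega_k)\le L/2\qquad\hbox{and}\qquad\sum_{k\ge k_0}(\sqrt{\rho_k}+\rho_k)<\eta^2.$$
If $S^{k+1}<S^k$, any jump at time $S^{k+1}$ has length at most $\rho_k$. Thus, outside $\bigcup_{k\ge k_0}\Omega_k$, we have $s+|X_s-x|<\eta^2$ for all $s<S^{k_0}\wedge\zeta$, and so $\sigma\ge S^{k_0}\wedge\zeta$. Since also $\{\zeta>1\}\subset\{\sigma<\zeta\}$, we conclude that
$$L\le\P_x(\sigma<\zeta)\le L/2+\P_x(S^{k_0}\le\sigma,\ S^{k_0}<\zeta).$$
The first assertion now follows from \eqref{e:level}. The second follows from \eqref{e:swap} with $Q=\sigma$. \qed

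\begin{prop}\label{p:dini}
Let $D$ be a $C^{1,{\rm Dini}}$ open set and $T<\infty$. For every L\'evy measure $\nu$, we have $V_t\le ct\,\Phi_t$ for $t\le T$. Under {\rm (J)}, we also have $L_t\ge c\,\Phi_t$ for $t\le T$.
\end{prop}

\pf We first show that there is $r_1>0$ such that, whenever $x\in D$ and $\delta_D(x)<r\le r_1$,
\begin{equation}\label{e:barrier}
\E_x\tau_{D\cap B(x,r)}\le cr\delta_D(x),\qquad
\P_x\big(\tau_{B(x,r)}<\tau_D,\ X_{\tau_{B(x,r)}}\in B(x,3r)\big)\ge c\,\delta_D(x)/r.
\end{equation}
Let $\eps>0$ be a small number to be chosen, and rescale so that $r=1$. If $r_1$ is small enough, then after rescaling $R_0\ge10$ and
$$|b|+\int(1\wedge|z|^2)\,\nu(dz)+\int_0^{C_0}\frac{\omega(s)}s\,ds\le\eps.$$
Here $C_0$ is a constant, specified below, that depends only on $\Lambda_0$.

We use the regularized distance of Lieberman \cite{L}. Work in the coordinates at a boundary point nearest to $x$. Let $\chi$ be a smooth probability density supported in the unit ball of $\R^{d-1}$, and put
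$$\Psi(\wt y,s):=s+\int\varphi\Big(\wt y-\frac{sz}{2\Lambda_0+1}\Big)\chi(z)\,dz.$$
(If $d=1$, take $\Psi(s)=s$.) Then $\partial_s\Psi\in[1/2,3/2]$, $|\nabla\Psi|\le c$ and $|D^2\Psi|\le c\omega(s)/s$. Define $\varrho(y)$ by $\Psi(\wt y,\varrho(y))=y_d$. On $D\cap B(x,3)$ this is a smooth function satisfying
$$\varrho\asymp\delta_D,\qquad\varrho\le C_0,\qquad|\nabla\varrho|\asymp1,\qquad|D^2\varrho|\le c\,\omega(\varrho)/\varrho.$$

Let
$$k(s):=\eps+\frac{\omega(s)}s+\int_{|z|\le1}|z|\Big(1\wedge\frac{|z|^2}{s^2}\Big)\nu(dz).$$
This function is nonincreasing and satisfies $k(s/2)\le4k(s)$. By Fubini's theorem, $\int_0^{C_0}k\le c_1\eps$. For $A\ge1$ with $c_1A\eps\le1/2$, define $f_\pm$ by $f_\pm(0)=0$, $f'_\pm(0)=1$ and $f''_\pm=\pm Ak$. Then $f'_\pm\in[1/2,3/2]$ on $[0,C_0]$. Put $u_\pm=f_\pm(\varrho)$ on $D\cap B(x,3)$, and $u_\pm=0$ elsewhere. These functions are bounded, and Lipschitz on $B(x,3)$, with constants independent of $A$ and $\eps$.

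Fix $y\in U:=D\cap B(x,1)$ and write $k=k(\varrho(y))$. The terms of $\sL u_\pm(y)$ are estimated as follows.
\begin{itemize}
\item The Laplacian satisfies $\pm\Delta u_\pm(y)\ge(c_2A-c)k$.
\item Jumps with $|z|\le\delta_D(y)/2$ contribute at most $cA\eps k$ in absolute value, because $|D^2u_\pm|\le cAk$ on $B(y,\delta_D(y)/2)$.
\item Jumps with $\delta_D(y)/2<|z|\le1$ contribute at most $c\int_{\delta_D(y)/2<|z|\le1}|z|\,\nu(dz)\le ck$.
\item Longer jumps and the drift contribute at most $c\eps\le ck$.
\end{itemize}
Thus $\pm\sL u_\pm\ge(c_2A-c_3-c_4A\eps)k$ on $U$. Choosing first $A$ large and then $\eps$ small, we get $\pm\sL u_\pm\ge\eps$ on $U$. Dynkin's formula on $U_n=\{y\in U:\delta_D(y)>1/n\}$ now gives $\eps\E_x\tau_{U_n}\le u_-(x)$ and
$$u_+(x)\le\E_xu_+(X_{\tau_{U_n}})\le c/n+c\,\P_x\big(\tau_{B(x,1)}<\tau_D,\ X_{\tau_{B(x,1)}}\in B(x,3)\big).$$
By quasi-left continuity, $\tau_{U_n}\uparrow\tau_U$. Letting $n\to\infty$ proves \eqref{e:barrier}.

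Now take $r=\eta\sqrt t$ with $\eta=\frac14\wedge(r_1/\sqrt T)$. If $\delta_D(x)\ge r$, the assertions follow from $V_t\le t$ and Lemma \ref{l:power}. Otherwise, the bound on $V_t(x)$ follows from \eqref{e:V} and \eqref{e:barrier}. On the event in \eqref{e:barrier}, no jump up to time $\tau_{B(x,r)}$ exceeds $4r\le\sqrt t$. Hence $\sigma(x,r)<\tau_D\wedge\theta_{\sqrt t}$ on that event, and Proposition \ref{p:carleson} gives the bound on $L_t(x)$. \qed

\section{Lower bound estimate}

In this section (J) is assumed. The first lemma holds in every open set.

\begin{lemma}\label{l:jump}
Let $a\in(0,1)$, $r\le\sqrt T$, $s\in[ar^2,r^2]$, $x\in D$ and $w\in D_{ar}$. Then
$$p_D(s,x,w)\ge c(a)\,V_{r^2}(x)\,j\big(\Lambda(|x-w|+r)\big).$$
If $x\in D_{ar}$, then $V_{r^2}(x)$ may be replaced by $r^2$.
\end{lemma}

\pf If $|x-w|<ar/2$, Lemma \ref{l:tube} and \eqref{e:N} give $p_D(s,x,w)\ge cr^{-d}\ge cr^2j(r)$, which suffices. Otherwise $W=B(w,ar/4)$ is disjoint from $B(x,ar/4)$. Let $S=\sigma(x,ar/4)\wedge\tau_D$, so that $S\le s/2$. By \eqref{e:smp}, Lemma \ref{l:tube} and \eqref{e:levy},
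$$p_D(s,x,w)\ge cr^{-d}\,\P_x(X_S\in W)\ge c\,j\big(\Lambda(|x-w|+r)\big)\,\E_xS.$$
Now use \eqref{e:V}. The last assertion follows from Lemma \ref{l:tube}. \qed

For the rest of the section, $D$ is locally uniform and one of (A), (B), (C) holds.

\begin{lemma}\label{l:chain}
Let $a\in(0,1)$, $r\le\sqrt T$ and $s\in[ar^2,r^2]$. If $u,v\in D_{ar}$ and $|u-v|\le r/a$, then $p_D(s,u,v)\ge c(a)r^{-d}$.
\end{lemma}

\pf If $|u-v|\le R$, which is always the case under (A), apply Lemma \ref{l:tube} to the curve in (D2). Otherwise $aR\le r\le\sqrt T<\infty$. Under (C), Lemma \ref{l:jump} then suffices, since $j>0$.

Under (B), mark a bounded number of points, at most $R/3$ apart, on a curve from $u$ to $v$ of length at most $\lambda_0|u-v|$. By (D1), each intermediate point can be moved by at most $R/3$ into $D_{\kappa R/3}$. Join consecutive points by the curves of (D2), and apply Lemma \ref{l:tube} to the resulting curve. \qed

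The next two lemmas identify situations in which a single jump dominates.

\begin{lemma}\label{l:complete}
Let $X$ be as in Corollary \ref{c:complete} and $T<\infty$. Then $j(\rho)\ge c^{-1}e^{-c\rho}$ for $\rho>0$. Moreover, for $t\le T$,
$$H(t,\ell)\le c\Big(t^{-d/2}e^{-\ell^2/(ct)}+t^{-d/2}\wedge\big(tj(\ell/4)\big)\Big).$$
\end{lemma}

\pf The Laplace exponent of the subordinator is $\lambda+\psi(\lambda)$, where
$$\psi(\lambda)=\int_{(0,\infty)}\frac\lambda{\lambda+w}\,\mu(dw)$$
for a nonzero measure $\mu$; see \cite[Chapter 6]{SSV}. Consequently
$$N(\rho)=\int f(\rho\sqrt w)\,\mu(dw),\qquad f(s):=s^d\int_0^\infty(4\pi u)^{-d/2}e^{-s^2/(4u)-u}du.$$
By the standard asymptotics of Bessel functions, $f$ is comparable on $(0,1]$ to a bounded increasing function, and $f(s)\asymp s^{(d+1)/2}e^{-s}$ on $[1,\infty)$. This gives the first assertion.

Let $\wt f(s)=(1+s^2)f(s)$. We claim that $\wt f(s)^n\le c^nf(ns/4)$ for $n\ge4$ and $s>0$. If $ns\ge4$, this follows from $\wt f(s)\le ce^{-s/2}$. If $ns<4$, it follows from the boundedness of $\wt f$ and from $s\le ns/4<1$.

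The measure $(1+\rho^2w)^{-1}\mu(dw)$ has total mass $\psi(\rho^{-2})$, and $N(\rho)$ is the integral of $\wt f(\rho\sqrt w)$ against it. So Jensen's inequality gives
$$N(\rho)^n\le c^n\,\psi(\rho^{-2})^{n-1}N(n\rho/4),\qquad n\ge4.$$
By concavity, $\psi(\lambda)\le c(\lambda+1/T)$. Taking $\rho=\ell/n$, we obtain
$$q_n(t,\ell)^n\le c\,tN(\ell/4)\Big(\frac{c_1tn}{\ell^2}+\frac{c_1}n\Big)^{n-1},\qquad n\ge4.$$
If $n\le\ell^2/(c_1t)$, the last factor is at most $e^{c_1}$. If $n>\ell^2/(c_1t)$, then $q_n^n\le e^{-n}\le e^{-\ell^2/(c_1t)}$. For $n\le3$ we have $q_n^n\le t\ell^dj(\ell/4)$. Since also $H(t,\ell)\le t^{-d/2}$, the lemma follows. \qed

\begin{lemma}\label{l:C}
Assume {\rm (C)}, and let $R,T<\infty$ and $K\ge16\Lambda$. Then $H(t,K\ell)\le c(K)\,tj(4\Lambda\ell)$ for $t\le T$ and $R/3\le\ell\le\diam(D)$.
\end{lemma}

\pf Put $\ell'=K\ell$. Since $\ell'\ge R$, \eqref{e:N} gives $q_n(t,\ell')\le ctn$. Therefore
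$$q_n(t,\ell')^n\le cte^{-n/2},\qquad\hbox{and also}\qquad e^{-\ell'^2/t}\le cte^{-\ell'}.$$
If $D$ is bounded, it follows that $H(t,\ell')\le ct\le ctj(4\Lambda\ell)$.

Suppose that $j$ is doubling on $[1,\infty)$. There is $\beta>0$ such that $j(\ell')\ge c\ell'^{-\beta}$, and $j(\ell'/n)\le cn^\beta j(\ell')$ for $n\le\ell'$. For such $n$ we have $q_n^n\le e^{1-n}tN(\ell'/n)\le ctN(\ell')$. The remaining terms in \eqref{e:H} are at most $cte^{-\ell'/2}\le ctN(\ell')$. Hence $H(t,\ell')\le ctj(\ell')$.

For a complete subordinator, the two assertions of Lemma \ref{l:complete} give $H(t,\ell')\le ctj(\ell'/4)$. \qed

For $u\in D$ let $W_t(u):=D_{\kappa\sqrt t/2}\cap B(u,\sqrt t)$. By (D1), $|W_t(u)|\ge ct^{d/2}$ for $t\le T$.

\begin{prop}\label{p:interior}
For every sufficiently large $K$ there is $c>0$ such that
$$p_D(t/3,w,w')\ge c\,H(t,K|u-v|)$$
for all $t\le T$, $u,v\in D$, $w\in W_t(u)$ and $w'\in W_t(v)$.
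\end{prop}

\pf Let $\ell=|u-v|$. If $\ell\le\sqrt t$, Lemma \ref{l:chain} applies, because $H\le t^{-d/2}$. So let $\ell>\sqrt t$; then $|w-w'|\le3\ell$. If (C) holds and $\ell>R/3$, the result follows from Lemmas \ref{l:jump} and \ref{l:C}. In all remaining cases, $w$ and $w'$ are joined in $D$ by a curve of length at most $\lambda\ell$, where $\lambda\ge1$ is a constant.

For an integer $n$ with $1\le n\le\lceil\ell^2/t\rceil$, put
$$\rho=\ell/n,\qquad\bar\rho=\rho\wedge(R\vee\sqrt T),\qquad s=t/(3n).$$
Note that $\sqrt s\le\bar\rho$. Cut the curve into $n$ equal arcs. Within distance $\rho$ of each intermediate division point, choose a ball of radius $\kappa\bar\rho/2$ contained in $D_{\kappa\bar\rho/2}$. Consider chains from $w$ to $w'$ with one point in each of these balls. Consecutive points $y,y'$ of such a chain satisfy $|y-y'|\le(\lambda+2)\rho$.

Let $\beta=\Lambda(\lambda+3)$. Lemma \ref{l:jump} with $r=\sqrt s$ gives $p_D(s,y,y')\ge csj(\beta\rho)$. Integrating over the balls, we get
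\begin{equation}\label{e:njumps}
p_D(t/3,w,w')\ge\bar\rho^{\,-d}\Big(c\,\frac tn\,\bar\rho^{\,d}j(\beta\rho)\Big)^n.
\end{equation}
When $n=\lceil\ell^2/t\rceil$, we have $\bar\rho=\rho\le\sqrt t$ and $s\in[\rho^2/3,\rho^2]$. Lemma \ref{l:chain} then gives $p_D(s,y,y')\ge c\rho^{-d}$, and so
\begin{equation}\label{e:gauss}
p_D(t/3,w,w')\ge\ell^{-d}e^{-c\ell^2/t}.
\end{equation}

For large $K$, \eqref{e:gauss} dominates the Gaussian term of $H(t,K\ell)$. It remains to dominate $(K\ell)^{-d}q^m$, where $q=q_m(t,K\ell)$, uniformly in $m\ge1$. Put $\rho'=K\ell/m$, $n=\lceil\beta m/K\rceil$ and $\rho=\ell/n$. Then $\beta\rho\le\rho'$.

\medskip\noindent{\it Case 1}: $n=1$. Here $(K\ell)^{-d}q^m\le tj(\rho')\le tj(\beta\ell)$, and \eqref{e:njumps} applies.

\medskip
In the other two cases $n\ge2$, so that $n\le2\beta m/K$ and $\rho'\le2\beta\rho$. We take $K\ge2\beta$.

\medskip\noindent{\it Case 2}: $n\ge2$ and $n>\ell^2/t$. Here $q^m\le e^{-m}\le e^{-K\ell^2/(2\beta t)}$, and \eqref{e:gauss} applies when $K$ is large.

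\medskip\noindent{\it Case 3}: $2\le n\le\ell^2/t$. The quantity in parentheses in \eqref{e:njumps} is at least $c(\bar\rho/\rho)^dq$. Under (A), and in the remaining case of (C), we have $\rho\le\ell\le R$, so $\bar\rho=\rho$. Under (B), if $\bar\rho<\rho$, then $\rho'\ge\rho>R$ and $q\le TN(\rho')\le c\rho^{-\alpha}$. This gives $(\bar\rho/\rho)^d\ge cq^{d/\alpha}$.

Since $q\le e^{-1}$, in each of these situations the quantity in parentheses is at least $q^{c_1}$, with $c_1$ independent of $K$. For $K\ge2\beta c_1$, the right side of \eqref{e:njumps} is therefore at least $\ell^{-d}q^{c_1n}\ge\ell^{-d}q^m$. \qed

\noindent{\bf Proof of the lower bound in Theorem \ref{t:rough}.}
Apply Proposition \ref{p:carleson} with $\eta=1/3$. On the event $\{S'\le\sigma,\ S'<\zeta\}$ we have $S'\le t/9$ and $X_{S'}\in D_{a\sqrt t}\cap B(x,2\sqrt t)$. So \eqref{e:smp} and Lemma \ref{l:chain} give
\begin{equation}\label{e:local}
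p_D(t/3,x,w)\ge c\,t^{-d/2}L_t(x),\qquad w\in W_t(x).
\end{equation}
If $w\in W_t(u)$, then $\sqrt t+|w-x|\le2(\sqrt t+|u-x|)$. Hence, for $K\ge2\Lambda$, \eqref{e:local} and Lemma \ref{l:jump} yield
$$p_D(t/3,x,w)\ge c\,t^{-d/2}\int\1_{W_t(u)}(w)\,m^K_{t,x}(du),\qquad w\in D.$$
The same holds for the dual process. By the Chapman--Kolmogorov equation,
$$p_D(t,x,y)\ge c\,t^{-d}\int\!\!\int\Big(\int_{W_t(u)}\int_{W_t(v)}p_D(t/3,w,w')\,dw'\,dw\Big)m^K_{t,x}(du)\,\wh m^K_{t,y}(dv).$$
By Proposition \ref{p:interior}, this is at least $cF_K(t,x,y)$. \qed

\begin{remark}\rm
Using \eqref{e:local} at both ends and Lemma \ref{l:jump} in the middle gives
$$p_D(t,x,y)\ge cL_t(x)\wh L_t(y)\,t\,j\big(\Lambda(|x-y|+3\sqrt t)\big).$$
For the processes of \cite{CKS3}, we have $\Lambda=1$ and $j(\ell+3\sqrt t)\asymp j(\ell)$ when $\ell\ge\sqrt t$ and $t\le T$. So for them the jump term of the lower bound needs no dilation, in agreement with that paper.
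\end{remark}

\section{Upper bound estimate}

Until the proof of Theorem \ref{t:main}, the scale is fixed so that $t=1\le T$. Let $\nu_1$ be the restriction of $\nu$ to $\{|z|>1\}$. The first lemma holds for every L\'evy measure.

\begin{lemma}\label{l:blur}
Let $\eps\in(0,1]$, $s\ge1/4$, $s+\eps/2\le s'\le3$ and $|w|\le2$. Then
$$p_s(z+w)+(\nu_1*p_s)(z+w)\le c(\eps)\,p_{s'}(z),\qquad z\in\R^d.$$
If $Z$ is an independent L\'evy process without Gaussian part, $p_{s'}$ may be replaced by the density of $X_{s'}+Z_{s'}$. The constant then depends also on the quantity $M$ for $Z$, with $T=1$.
\end{lemma}

\pf The increment $Y_{s'}-Y_s$ is a sum of two independent variables. One is compound Poisson with intensity $(s'-s)\nu_1$, and its law dominates $c(\epsilon_0+\nu_1)$. The other has bounded second moment, so it lies in a fixed ball $B(0,c_1)$ with probability at least $1/2$. Since $s'\ge s+\eps/2$, the Gaussian densities satisfy
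$$p^0_{s'}(z-y)\ge c\,p^0_s(z+w),\qquad|y|\le c_1,\ z\in\R^d.$$
Convolving with the law of $Y_s$ and with $\epsilon_0+\nu_1$ proves the first assertion. For the second, note that $Z_{s'}$ also lies in a fixed ball with probability bounded below. \qed

\begin{prop}\label{p:free}
Assume {\rm (J)}. For every sufficiently large $K$, we have $p_s(z)\le cH(1,|z|/K)$ for $s\in[1,2]$ and $z\in\R^d$.
\end{prop}

\pf Put $\ell=|z|/K$. If $\ell\le1$, the claim follows from $p_s\le1$. So let $\ell>1$, and define $A\in[1,\ell^2]$ by
$$e^{-A}=e^{-\ell^2}\vee\sup_{n\ge1}q_n(1,\ell)^n.$$
For $n<A$ we have $q_n(1,\ell)\le e^{-A/n}<e^{-1}$, and hence
\begin{equation}\label{e:shell}
N(\ell/n)\le ne^{-A/n}.
\end{equation}

Let $X^*$ be the isotropic L\'evy process with Gaussian part $B$ and L\'evy density $J^*(y)=\Lambda j(|y|/\Lambda)$. Since $J^*\ge J$, it is the sum of $X$ and an independent L\'evy process. Also $\int(1\wedge|y|^2)J^*(y)dy\le c$. By Lemma \ref{l:blur}, it suffices to bound the density $p^*$ of $X^*_3$.

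Let $W$ be $X^*_3$ with the jumps longer than $\Lambda\ell$ removed, and let $p^W$ be its density. Away from its atom at $0$, the sum of the removed jumps has density at most $3\Lambda j(\ell)$. So $p^*\le p^W+3\Lambda j(\ell)$. The function $p^W$ is radial and nonincreasing, because the L\'evy density of $W$ is; see \cite{Wa}. Comparing $p^W(z)$ with the values of $p^W$ on a ball of radius $K\ell/4$, we get
\begin{equation}\label{e:split}
p^*(z)\le c\,\ell^{-d}\,\P\big(W^{(1)}\ge K\ell/2\big)+3\Lambda j(\ell),
\end{equation}
where $W^{(1)}$ is the first coordinate. By \eqref{e:N}, $j(\ell)\le c\ell^{-d}q_1(1,\ell)\le c\ell^{-d}e^{-A}$.

Put $\xi=A/(4\Lambda\ell)$, so that $\xi^2\le A$. We have
$$\log\E e^{\xi W^{(1)}}=3\xi^2+3\int_{|y|\le\Lambda\ell}\big(\cosh(\xi y_1)-1\big)J^*(y)\,dy.$$
Where $|y|\le1/\xi$, the factor in parentheses is at most $(1+\xi^2)(1\wedge|y|^2)$. This region thus contributes at most $cA$. The rest is covered by the shells
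$$\frac{\Lambda\ell}{n+1}<|y|\le\frac{\Lambda\ell}n,\qquad1\le n<A/4.$$
The $n$-th shell has volume at most $c\ell^d(n+1)^{-d-1}$. Since $n+1<A$, \eqref{e:shell} bounds its contribution by
$$\frac c{n+1}\,e^{A/(4n)}N\Big(\frac\ell{n+1}\Big)\le c\,e^{A/(4n)-A/(n+1)}\le c.$$
Hence $\log\E e^{\xi W^{(1)}}\le c_1A$, with $c_1$ independent of $K$. For large $K$ it follows that
$$\P\big(W^{(1)}\ge K\ell/2\big)\le e^{c_1A-KA/(8\Lambda)}\le e^{-A}.$$
Now \eqref{e:split} gives $p^*(z)\le c\ell^{-d}e^{-A}\le cH(1,\ell)$. \qed

\noindent{\bf Proof of Theorem \ref{t:upper}.}
Let $\sigma=\sigma(x,1/2)$, $\zeta=\tau_D\wedge\theta_1$ and $s'=(1+\eps)/2$. Apply \eqref{e:smp} at the time $\sigma\wedge\theta_1\le1/4$. If the process is still alive at that time, there are two possibilities. Either $\sigma<\zeta$, in which case $|X_\sigma-x|\le3/2$, or it has just made its first long jump. By $p_D\le p$, Lemma \ref{l:blur} and \eqref{e:levy},
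\begin{align}
p_D(1/2,x,z)\le{}&c\,\P_x(\sigma<\zeta)\,p(s',x,z)\nonumber\\
&+\E_x\int_0^{\sigma\wedge\zeta}\!\!\int\1_D(X_h+w)\,p(1/2-h,X_h+w,z)\,\nu_1(dw)\,dh.\label{e:key}
\end{align}
By \eqref{e:V}, $\P_x(\sigma<\zeta)\le cV_1(x)$. By Lemma \ref{l:blur}, the integral against $\nu_1$ is at most $cp(s',x,z)$. Thus
$$p_D(1/2,x,z)\le cV_1(x)\,p(s',x,z).$$
In the same way, the dual process gives $p_D(1/2,z,y)\le c\wh V_1(y)\,p(s',z,y)$. Multiplying these bounds and integrating in $z$ proves the first assertion. The second is part of Proposition \ref{p:dini}. \qed

\noindent{\bf Proof of the upper bound in Theorem \ref{t:rough}.}
Take $\eps=1$ in \eqref{e:key}, so that $s'=1$. This time we bound $\P_x(\sigma<\zeta)$ by $cL_1(x)$, using Proposition \ref{p:carleson}.

In the second term of \eqref{e:key}, substitute $u=X_h+w$. Since $|X_h-x|\le1/2$ and $|w|>1$, we have $1+|u-x|\le3|w|$. So $J(w)\le\Lambda j((1+|u-x|)/K)$ for $K\ge3\Lambda$. Lemma \ref{l:blur} gives $p(1/2-h,u,z)\le cp(1,u,z)$. Altogether,
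$$p_D(1/2,x,z)\le c\int p(1,u,z)\,m^{1/K}_{1,x}(du).$$
Combining this with the dual bound, we obtain
$$p_D(1,x,y)\le c\int\!\!\int p(2,u,v)\,m^{1/K}_{1,x}(du)\,\wh m^{1/K}_{1,y}(dv).$$
Proposition \ref{p:free} completes the proof. \qed

\noindent{\bf Proof of Theorem \ref{t:main}.}
(i) We have $F_K(t,x,y)\ge L_t(x)\wh L_t(y)H(t,K|x-y|)$. Now apply Theorem \ref{t:rough} and Proposition \ref{p:dini}.

(ii) Combine Theorem \ref{t:upper}, for $\eps=1$, with Proposition \ref{p:free}.

(iii) We follow \cite{CKS3}, with an additivity argument in place of the eigenfunction expansion. Here (A) or (C) holds. Put $t_0=T/3$. Parts (i) and (ii) give $p_D(t_0,x,y)\asymp\delta_D(x)\delta_D(y)$. Let $P^D_s$ be the killed semigroup, and for $s\ge t_0$ put
$$\phi(s):=\int_D\delta_D\,P^D_{s-t_0}\delta_D\,dx.$$
The semigroup property yields
$$\phi(s+s')\asymp\phi(s)\phi(s')\quad(s,s'\ge t_0),\qquad p_D(t,x,y)\asymp\delta_D(x)\delta_D(y)\,\phi(t-t_0)\quad(t\ge T).$$
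Thus $\log\phi$ is additive up to a bounded error. It is locally bounded, by Lemma \ref{l:tube}. So $\lim_k2^{-k}\log\phi(2^ks)$ exists, is additive and locally bounded, and differs from $\log\phi(s)$ by a bounded amount. The limit is therefore $-\lambda_1s$ for some $\lambda_1$, and $\phi(s)\asymp e^{-\lambda_1s}$.

This proves the estimate, and shows that $\|P^D_t\|_{L^2\to L^2}\asymp e^{-\lambda_1t}$. Finally, $\sup_x\P_x(\tau_D>1)<1$ because $D$ is bounded, so $\lambda_1>0$. \qed

\noindent{\bf Proof of Corollary \ref{c:complete}.}
Condition (C) holds. By \eqref{e:N}, we have $q_1(t,\ell)\ge ctN(\ell)$ for $\ell\ge\sqrt t$. Hence
$$H(t,\ell)\ge c\Big(t^{-d/2}e^{-2\ell^2/t}+t^{-d/2}\wedge(tj(\ell))\Big).$$
Lemma \ref{l:complete} is the matching upper bound. Apply Theorem \ref{t:main} to $D$ and to $\R^d$. \qed

\section{Green function estimates}

\noindent{\bf Proof of Corollary \ref{c:green}.}
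Put $T=2\,\diam(D)^2$, $\ell=|x-y|$ and $s=\delta_D(x)\delta_D(y)$. Both $\ell^2$ and $s$ are at most $T/2$.

For $\ell^2\le t\le T$ we have $|\delta_D(x)-\delta_D(y)|\le\sqrt t$, so $\Phi_t(x)\Phi_t(y)\asymp1\wedge(s/t)$. By Theorem \ref{t:main}(i) and (ii),
$$\int_{\ell^2}^Tp_D(t,x,y)\,dt\asymp\int_{\ell^2}^T\Big(1\wedge\frac st\Big)t^{-d/2}dt\asymp g_D(x,y).$$
The last comparison follows by direct integration, in the two cases $s\le\ell^2$ and $s>\ell^2$.

For $r\le\sqrt T$, \eqref{e:N} gives $q_n(t,r)^n\le ctr^{-2}ne^{1-n}$. Also $e^{-r^2/t}\le tr^{-2}$. Hence $H(t,r)\le ctr^{-d-2}$. Since $\Phi_t(x)\Phi_t(y)\le1\wedge(s/t)$ for every $t$,
$$\int_0^{\ell^2}p_D(t,x,y)\,dt\le c\,\ell^{-d-2}\int_0^{\ell^2}(t\wedge s)\,dt\le c\,\ell^{2-d}\Big(1\wedge\frac s{\ell^2}\Big)\le c\,g_D(x,y).$$
Finally, Theorem \ref{t:main}(iii) gives $\int_T^\infty p_D(t,x,y)\,dt\le cs\le c\,g_D(x,y)$. \qed

\section{Remarks and examples}

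\begin{remark}\label{r:wang}\rm
Suppose that $j(r)\le cj(2r)$ and $\nu(|z|>r)\le cN(r)$ for all $r>0$, as is the case in \cite{W2}. Then (C) holds.

Apply Lemma \ref{l:jump} to the set $D\cap B(x,\sqrt t/2)$, and integrate over a ball given by (D1). Together with \eqref{e:V}, this gives $L_t(x)\ge cN(\sqrt t)V_t(x)$. On the other hand, \eqref{e:levy} gives
$$\P_x(\tau_D>t)\le L_t(x)+\nu(|z|>\sqrt t)\,V_t(x).$$
So $L_t(x)\asymp\P_x(\tau_D>t)$. By Proposition \ref{p:carleson}, the same argument shows that $L_t(x)\asymp\P_x(\tau_D>t/2)$.

Let $k(z)=j(\sqrt t+|z|)$. Doubling implies
$$H(t,|z|)\le c\big(t^{-d/2}e^{-|z|^2/t}+tk(z)\big),\qquad k*k\le cN(\sqrt t)\,k,\qquad k*H(t,a|\cdot|)\le c(a)k.$$
Expanding $F_a$, and using (D1) for the lower bound, we find that $F_a(t,x,y)$ is comparable to
$$\P_x(\tau_D>t)\,\wh\P_y(\tau_D>t)\,H(t,a|x-y|)+k(x-y)\int_0^t\P_x(\tau_D>s)\,\wh\P_y(\tau_D>t-s)\,ds.$$
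This is the short-time estimate of \cite{W2}, now for locally uniform sets and without symmetry or a condition on the path distance.
\end{remark}

\begin{example}\label{x:cone}\rm
{\it Survival probabilities do not suffice, even on the diagonal.} Let $d=2$, $b=0$, $j=\1_{(0,1]}$ and $J=j(|\cdot|)$. Let $D$ be a sector of opening $\pi/3$ with vertex $0$. Let $t$ be small, and let $x$ lie on the axis of $D$. The constants below do not depend on $t$.

For $|x|\le\sqrt t$ we have $V_t(x)\ge c|x|^2$, while Brownian motion survives until time $t$ with probability at most $c(|x|/\sqrt t)^3$. Jumps of length at most $\sqrt t$ occur at rate $\pi t$. Hence, if $|x|$ is small enough in terms of $t$,
$$L_t(x)\le c(|x|/\sqrt t)^3+\pi tV_t(x)\le ctV_t(x).$$
The function $j$ is bounded and integrable, and $\int H(t,|z|/K)dz\le c$ by Theorem \ref{t:main}(i) for $\R^2$. So Theorem \ref{t:rough} gives $p_D(t,x,x)\le cV_t(x)^2$. Integrating Lemma \ref{l:jump} over a fixed ball in $D\cap B(0,1/2)$ gives $\P_x(\tau_D>t)\ge cV_t(x)$. Thus
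$$p_D(t,x,x)\le c\,\P_x(\tau_D>t)^2.$$
Under the scaling conditions of \cite{W2}, by contrast, $p_D(t,x,x)\asymp t^{-1}\P_x(\tau_D>t)^2$.
\end{example}

\begin{example}\label{x:J}\rm
{\it Condition {\rm (J)} cannot be dropped from the lower bound.} Let $D=B(0,1)$, $b=0$ and $\nu(dz)=\1_{\{2\le|z|\le10\}}dz$. Every jump from $D$ leaves $D$, so $p_D$ is bounded by the Gaussian kernel. But paths with two jumps give $p_t(z)\ge ct^2$ for $|z|\le1$ and $t\le1$. So for any $K$, and any $x,y\in D$ with $0<K|x-y|\le1$,
$$p_D(t,x,y)/p_t(K(y-x))\to0\qquad\hbox{as }t\to0.$$
\end{example}

\begin{example}\label{x:strip}\rm
{\it The tail condition in {\rm (B)} cannot be dropped.} Let $D=\R\times(0,1)$, $b=0$ and $J=j(|\cdot|)$, where
$$j=\sum_{k\ge1}2^{-k}r_k^{-2}\1_{(0,r_k]},\qquad r_1=2,\quad r_{k+1}=r_k^2.$$
We say that a jump has class $k$ if it comes from the $k$-th summand. Let $x=(0,1/2)$, and let $W$ be the ball of radius $1/4$ centered at $(6r_k,1/2)$. If the killed process is in $W$ at time $1$, then one of the following has occurred.
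\begin{itemize}
\item There was a jump of class greater than $k$. Such jumps have density at most $r_k^{-4}$, so these paths contribute at most $cr_k^{-4}$.
\item Four jumps of class $k$ landed in $D$. Such jumps occur at rate at most $c/r_k$, so the probability is at most $cr_k^{-4}$.
\item The Brownian part and the jumps of lower class, which have length at most $\sqrt{r_k}$, covered a distance $2r_k$. The probability is at most $ce^{-\sqrt{r_k}}$.
\end{itemize}
Hence $\int_Wp_D(1,x,y)\,dy\le cr_k^{-4}$. On the other hand, fix $K\ge1$ and take $n=\lceil7K\rceil$ in \eqref{e:H}. This gives
$$H(1,K|x-y|)\ge c(K)\,r_k^{-2}2^{-kn},\qquad y\in W.$$
Since $r_k=2^{2^{k-1}}$, letting $k\to\infty$ shows that the bound in Theorem \ref{t:main}(i) fails for every $K$, although $D$ is smooth and convex.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{BK} J. Bae and P. Kim, On estimates of transition density for subordinate Brownian motions with Gaussian components in $C^{1,1}$-open sets. arXiv:1710.05478.

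\bibitem{BGK} M. T. Barlow, A. Grigor'yan and T. Kumagai, Heat kernel upper bounds for jump processes and the first exit time. {\it J. Reine Angew. Math.} {\bf 626} (2009).

\bibitem{BB} R. F. Bass and K. Burdzy, A boundary Harnack principle in twisted H\"older domains. {\it Ann. of Math.} {\bf 134} (1991).

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions. {\it Ann. Probab.} {\bf 38} (2010).

\bibitem{BKK} K. Bogdan, T. Kumagai and M. Kwa\'snicki, Boundary Harnack inequality for Markov processes with jumps. {\it Trans. Amer. Math. Soc.} {\bf 367} (2015).

\bibitem{CKK} Z.-Q. Chen, P. Kim and T. Kumagai, Global heat kernel estimates for symmetric jump processes. {\it Trans. Amer. Math. Soc.} {\bf 363} (2011).

\bibitem{CKS1} Z.-Q. Chen, P. Kim and R. Song, Heat kernel estimates for the Dirichlet fractional Laplacian. {\it J. Eur. Math. Soc.} {\bf 12} (2010).

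\bibitem{CKS2} Z.-Q. Chen, P. Kim and R. Song, Heat kernel estimates for $\Delta+\Delta^{\alpha/2}$ in $C^{1,1}$ open sets. {\it J. Lond. Math. Soc.} {\bf 84} (2011).

\bibitem{CKS3} Z.-Q. Chen, P. Kim and R. Song, Dirichlet heat kernel estimates for subordinate Brownian motions with Gaussian components. {\it J. Reine Angew. Math.} {\bf 711} (2016). arXiv:1303.6626.

\bibitem{DS} E. B. Davies and B. Simon, Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians. {\it J. Funct. Anal.} {\bf 59} (1984).

\bibitem{GS} P. Gyrya and L. Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains. {\it Ast\'erisque} {\bf 336} (2011).

\bibitem{KS} K. Kaleta and P. Sztonyk, Estimates of transition densities and their derivatives for jump L\'evy processes. arXiv:1307.1302.

\bibitem{L} G. M. Lieberman, Regularized distance and its applications. {\it Pacific J. Math.} {\bf 117} (1985).

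\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, {\it Bernstein Functions: Theory and Applications}. Second edition, de Gruyter, 2012.

\bibitem{Sz} P. Sztonyk, Estimates of densities for L\'evy processes with lower intensity of large jumps. arXiv:1505.04831.

\bibitem{V} N. Th. Varopoulos, Gaussian estimates in Lipschitz domains. {\it Canad. J. Math.} {\bf 55} (2003).

\bibitem{W1} J.-M. Wang, Dirichlet heat kernel estimates of subordinate diffusion processes with diffusive components in $C^{1,\alpha}$ open sets. arXiv:2403.06791.

\bibitem{W2} J.-M. Wang, Dirichlet heat kernel estimates for isotropic L\'evy processes with Gaussian components in Lipschitz open sets. arXiv:2503.12128.

\bibitem{Wa} T. Watanabe, The isoperimetric inequality for isotropic unimodal L\'evy processes. {\it Z. Wahrsch. Verw. Gebiete} {\bf 63} (1983).

\bibitem{Z} Q. S. Zhang, The boundary behavior of heat kernels of Dirichlet Laplacians. {\it J. Differential Equations} {\bf 182} (2002).

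\end{thebibliography}

\end{document}
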